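\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\Leb}{\mathcal{L}^{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\Opt}{\mathrm{OptGeo}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sfd}{\mathsf d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sign}{sign}

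\begin{document}

\title[A short proof of the sharp inequalities in $\CD^*(K,N)$ spaces]
{A short proof of the sharp geometric and functional inequalities in essentially non-branching $\CD^*(K,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti and Mondino proved that essentially non-branching $\CD^*(K,N)$ spaces satisfy the sharp Brunn-Minkowski, $p$-spectral gap, log-Sobolev and Sobolev inequalities. We give a short proof of these results, and of the localization theorem on which they rest, starting from the definition of $\CD^*(K,N)$.

Instead of disintegrating the reference measure over the space of transport rays, we average the length measures of the rays. This average has the same null sets as the reference measure on the transport set, so a single Radon-Nikodym derivative gives the densities of all the needles. Their curvature bound is the $\CD^*(K,N)$ inequality written for maps that are affine along the rays.
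\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Lott-Villani \cite{LV} and Sturm \cite{St} has a reduced variant $\CD^*(K,N)$, due to Bacher-Sturm \cite{BS}, whose distortion coefficients are not those of the model spaces. Cavalletti and Mondino \cite{CM2} showed that on essentially non-branching spaces the reduced condition nevertheless implies the main geometric and functional inequalities with optimal constants.

Their proof is a reduction to dimension one. This method comes from convex geometry \cite{PW,GM,LS,KLS}; Klartag \cite{Kl} carried it to Riemannian manifolds by means of $L^1$-optimal transportation, and it was extended to metric measure spaces in \cite{CM1}. Nearly all the difficulty of \cite{CM2} lies in the localization theorem quoted from \cite{CM1}, which in turn builds on \cite{BC,Ca,CS} and on the existence of optimal maps. The purpose of this note is to replace this chain with a short direct argument.

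We first state the results. Throughout, $(X,\sfd)$ is a proper geodesic space, $\mm$ is a Borel probability measure with $\supp\mm=X$, $K\in\R$ and $N\in(1,\infty)$. The definitions are collected in Section \ref{S:pre}.

\begin{remark}
In \cite{CM2} the theorems are also formulated under the local condition $\CD_{loc}(K,N)$, with $N=1$ allowed. These versions are covered in Remark \ref{R:loc}.
\end{remark}

For $D\in(0,\infty]$, the comparison class $\F_{K,N,D}$ consists of the probability measures $h\Leb$ on $\R$ whose support is a compact interval of length at most $D$, in the interior of which $h$ is positive, is of class $C^2$, and satisfies
\begin{equation}\label{E:ode}
\big(h^{\frac1{N-1}}\big)''+\frac{K}{N-1}\,h^{\frac1{N-1}}\le0 .
\end{equation}

\subsection{Brunn-Minkowski inequality}
For non-empty $A_0,A_1\subset X$, let $A_t$ be the set of points $\gamma_t$, where $\gamma$ is a geodesic with $\gamma_0\in A_0$ and $\gamma_1\in A_1$. Let $\theta$ be the infimum of $\sfd$ on $A_0\times A_1$ if $K\ge0$, and its supremum if $K<0$.

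\begin{theorem}[{\cite{CM2}}]\label{T:BM}
Let $(X,\sfd,\mm)$ be an essentially non-branching $\CD^*(K,N)$ space. For all non-empty Borel sets $A_0,A_1$ and all $t\in(0,1)$,
\begin{equation}\label{E:BM}
\mm(A_t)^{1/N}\ge\tau_{K,N}^{(1-t)}(\theta)\,\mm(A_0)^{1/N}+\tau_{K,N}^{(t)}(\theta)\,\mm(A_1)^{1/N}.
\end{equation}
\end{theorem}

Here $0\cdot\infty=0$, and $A_t$ is analytic, hence measurable. By homogeneity the theorem applies to every finite $\mm$. The Riemannian case goes back to \cite{CMS}. Theorem \ref{T:BM} is now also a consequence of the globalization theorem of Cavalletti-Milman \cite{CMi}, whose proof uses localization as one of its steps.

\subsection{$p$-Spectral gap}
For $p\in(1,\infty)$, let $\lambda^{1,p}_{K,N,D}$ be the largest $\lambda$ such that $\lambda\int|v|^p\,d\mu\le\int|v'|^p\,d\mu$ for all $\mu\in\F_{K,N,D}$ and all Lipschitz $v$ with $\int v|v|^{p-2}\,d\mu=0$. This constant is the first non-zero Neumann eigenvalue of an explicit one-dimensional model \cite{Ma,Va,NV}. We write $|\nabla f|(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$.

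\begin{theorem}[{\cite{CM2}}]\label{T:gap}
Let $(X,\sfd,\mm)$ be an essentially non-branching $\CD^*(K,N)$ space of diameter $D\in(0,\infty)$, and let $p\in(1,\infty)$. Every Lipschitz $f$ with $\int f|f|^{p-2}\,d\mm=0$ satisfies
\[
\lambda^{1,p}_{K,N,D}\int|f|^p\,d\mm\le\int|\nabla f|^p\,d\mm .
\]
\end{theorem}

\subsection{Log-Sobolev and Sobolev inequalities}
Given a probability measure $\mu$ and distinct $p,q\in[1,\infty)$, consider the following inequalities for Lipschitz functions:
\begin{gather}
2\alpha\int f\log f\,d\mu\le\int_{\{f>0\}}\frac{|\nabla f|^2}{f}\,d\mu
\qquad\text{if } f\ge0,\ \int f\,d\mu=1,\label{E:LS}\\
\frac{\alpha}{p-q}\Big\{\Big(\int|f|^p\,d\mu\Big)^{q/p}-\int|f|^q\,d\mu\Big\}\le\int|\nabla f|^q\,d\mu.\label{E:Sob}
\end{gather}
Let $\alpha^{LS}_{K,N,D}$ and $\alpha^{p,q}_{K,N,D}$ be the largest values of $\alpha$ for which \eqref{E:LS} and \eqref{E:Sob}, respectively, hold for all $\mu\in\F_{K,N,D}$.

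\begin{theorem}[{\cite{CM2}}]\label{T:Sob}
Let $(X,\sfd,\mm)$ be an essentially non-branching $\CD^*(K,N)$ space of diameter $D\in(0,\infty)$. Then $\mm$ satisfies \eqref{E:LS} with $\alpha=\alpha^{LS}_{K,N,D}$ and \eqref{E:Sob} with $\alpha=\alpha^{p,q}_{K,N,D}$.
\end{theorem}

The Talagrand inequality and the rigidity statements for the $p$-spectral gap are deduced in \cite{CM2} from these theorems. We have nothing to add to those deductions.

\subsection{Outline of the argument}
Following \cite{Kl,CM1}, we work along the rays $R(x)$ of a $1$-Lipschitz Kantorovich potential $u$. The non-smooth proofs known to us, including the later accounts \cite{CaS,CMi,CM4}, go on as follows. One builds the space of rays through a measurable section and disintegrates $\mm$ over it. The measure contraction property shows that the conditional measures have locally Lipschitz densities. Transport between shrinking intervals then gives a local curvature bound on each ray, which is finally globalized.

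We consider instead the measure
\[
\nn:=\int_X\mathcal H^1\llcorner_{R(x)}\,\mm(dx)
\]
on $X$ itself. It has two useful properties.
\begin{itemize}
\item It is the integral over $r\in\R$ of the translates of $\mm$ by $r$ along the rays. These translations preserve null sets, so by Fubini's theorem $\mm=h\,\nn$ with $0<h<\infty$ on the transport set. The needle through $x$ is then just $h\,\mathcal H^1\llcorner_{R(x)}$.
\item A map acting on every ray by $u\mapsto\beta u+c$ has constant Jacobian $\beta$ with respect to $\nn$. For such a map the $\CD^*(K,N)$ inequality is an exact three-point inequality for $h$, and the right choice of $\beta$ gives \eqref{E:ode}.
\end{itemize}
We therefore need no quotient space, no measurable section and no a priori regularity of $h$. Nor do we use the theorem on optimal maps, the measure contraction theorem of \cite{CS}, or the passage from $\CD^*$ to $\CD_{loc}$.

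Several ingredients are borrowed. Lemma \ref{L:affine} is the affine case of an observation of Cavalletti \cite{Ca}, who also proved that branching points of rays are negligible. Our proof of the latter fact specializes to translations the overlap and gluing arguments of Gigli \cite{Gi}, Rajala-Sturm \cite{RS} and Cavalletti-Mondino \cite{CM3}. Integrating in time to obtain absolute continuity is an idea of Bianchini-Cavalletti \cite{BC}. Passing from $N$ to $N-1$ by optimizing a ratio of lengths comes from \cite{CS,CM1}, and mollifying $h^{1/(N-1)}$ from \cite{CM1}. In Sections \ref{S:BM} and \ref{S:func} we localize the same functions as \cite{CM2}. Our contribution is the use of $\nn$ and the shortcuts it allows.

\section{Prerequisites}\label{S:pre}

Let $\Geo(X)$ be the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$, and put $\ee_t(\gamma):=\gamma_t$. A coupling is called optimal if it minimizes the integral of $\sfd^2$. We denote by $\Opt(\mu_0,\mu_1)$ the set of probability measures $\nu$ on $\Geo(X)$ such that $(\ee_0,\ee_1)_\sharp\nu$ is an optimal coupling of $\mu_0$ and $\mu_1$.

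From optimal transportation we use three textbook facts \cite[Chapters 1 and 5]{Vi}. The first is the gluing lemma. The second is that, on a compact set, weak limits of optimal couplings are optimal. The third is Kantorovich duality: two finite measures with equal mass and finite first moment admit a coupling $\pi$ and a $1$-Lipschitz function $u$ such that $u(y)-u(x)=\sfd(x,y)$ for $\pi$-a.e.\ $(x,y)$.

\subsection{Geometry of metric measure spaces}
For $t\in(0,1)$ and $\theta\geq 0$ set
\[
\sigma^{(t)}_{K,N}(\theta):=\frac{\sin(t\theta\sqrt{K/N})}{\sin(\theta\sqrt{K/N})},
\qquad
\tau^{(t)}_{K,N}(\theta):=t^{\frac1N}\,\sigma^{(t)}_{K,N-1}(\theta)^{\frac{N-1}N}.
\]
The quotient is read as $t$ if $K\theta^2=0$, as $\infty$ if $K\theta^2\ge N\pi^2$, and with $\sinh$ and $|K|$ in place of $\sin$ and $K$ if $K<0$. Both coefficients are continuous non-decreasing functions of $K\theta^2$, with values in $[0,\infty]$.

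We adopt the definitions of \cite[Section 2.1]{CM2}.

\begin{definition}
The space is \emph{essentially non-branching} if, for all probability measures $\mu_0,\mu_1\ll\mm$ with finite second moment, each $\nu\in\Opt(\mu_0,\mu_1)$ is concentrated on a set in which no two distinct geodesics agree on an interval $[0,t]$ with $t>0$.

Such a space satisfies $\CD^*(K,N)$ if for all $\mu_0,\mu_1$ as above there is $\nu\in\Opt(\mu_0,\mu_1)$ with $(\ee_t)_\sharp\nu=\rho_t\mm$ such that, for every $t\in(0,1)$ and $\nu$-a.e.\ $\gamma$,
\begin{equation}\label{E:CD}
\rho_t(\gamma_t)^{-\frac1N}\ge
\sigma^{(1-t)}_{K,N}(\sfd(\gamma_0,\gamma_1))\,\rho_0(\gamma_0)^{-\frac1N}
+\sigma^{(t)}_{K,N}(\sfd(\gamma_0,\gamma_1))\,\rho_1(\gamma_1)^{-\frac1N}.
\end{equation}
\end{definition}

From now on $(X,\sfd,\mm)$ is an essentially non-branching $\CD^*(K,N)$ space.

\section{Localization method}\label{S:loc}

\begin{definition}
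A \emph{needle} is a probability measure $g_\sharp\eta$ on $X$, where $g:I\to X$ is an isometric embedding of a closed interval and $\eta$ is a limit in total variation of measures of $\F_{K,N,\infty}$ supported in $I$.
\end{definition}

This section proves the localization theorem of \cite{CM1} in the following form.

\begin{theorem}\label{T:loc}
Let $f\in L^1(\mm)$ satisfy $\int f\,d\mm=0$ and $\int|f|\,\sfd(o,\cdot)\,d\mm<\infty$ for some $o\in X$. There is a measurable family of probability measures $\mm_x$ with
\begin{equation}\label{E:dec}
\mm=\int_X\mm_x\,\mm(dx)
\end{equation}
such that, for $\mm$-a.e.\ $x$, the measure $\mm_x$ is either $\delta_x$ or a needle, and $\int f\,d\mm_x=0$.
\end{theorem}

The function $f$ enters only at the end. Until then $u:X\to\R$ is an arbitrary $1$-Lipschitz function.

\subsection{Transport rays}
Set
\[
R(x):=\{y\in X:\ |u(y)-u(x)|=\sfd(x,y)\}.
\]
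If $y\in R(x)$, then every geodesic from $x$ to $y$ lies in $R(x)$, and $u$ is affine along it. For an affine function $L(s)=\beta s+c$ with $\beta>0$, put
\[
\Gamma_L:=\{(x,y):\ y\in R(x),\ u(y)=L(u(x))\}.
\]
We write $\Gamma_\delta$ when $L(s)=s+\delta$.

\begin{lemma}\label{L:affine}
Suppose that two probability measures with bounded support have a coupling concentrated on $\Gamma_L$. Then their optimal couplings are exactly the couplings concentrated on $\Gamma_L$.
\end{lemma}

\begin{proof}
The polynomial $(b-a)^2-\beta^{-1}(b-L(a))^2$ has no term in $ab$, so it equals $\f_0(a)+\f_1(b)$ for some polynomials $\f_0,\f_1$. Hence $\sfd(x,y)^2-\f_0(u(x))-\f_1(u(y))$ equals
\[
\big[\sfd(x,y)^2-(u(y)-u(x))^2\big]+\beta^{-1}\big(u(y)-L(u(x))\big)^2,
\]
which is non-negative and vanishes exactly on $\Gamma_L$. The integrals of $\f_0(u(x))$ and $\f_1(u(y))$ depend only on the marginals.
\end{proof}

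For $\delta\ne0$ and $S\subset X$ compact, define the compact set
\[
A(\delta,S):=\{x:\ (x,y)\in\Gamma_\delta\text{ for some }y\in S\}.
\]

\begin{lemma}\label{L:transl}
Let $A\subset A(\delta,S)$ be compact with $\mm(A)>0$. There is a measure $\nu$ on $\{\gamma\in\Geo(X):(\gamma_0,\gamma_1)\in\Gamma_\delta,\ \gamma_1\in S\}$ such that
\[
(\ee_0)_\sharp\nu=\mm\llcorner_A,\qquad(\ee_t)_\sharp\nu\le C_t\,\mm\quad\text{for all }t\in(0,1),
\]
where $C_t<\infty$ and $C_t\to1$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
The compact set $\Gamma_\delta\cap(A\times S)$ projects onto $A$. So every probability measure on $A$ is the first marginal of a measure on this set: this is clear for finitely supported measures and passes to weak limits. Apply this to $\mu_0:=\mm\llcorner_A/\mm(A)$, and call $\mu_1$ the second marginal.

Since $\supp\mm=X$, the measure $\mu_1$ is a weak limit of probability measures $\mu_1^k\ll\mm$ supported within distance $1$ of $S$. Let $\nu_k\in\Opt(\mu_0,\mu_1^k)$ satisfy \eqref{E:CD}. Dropping the last term of \eqref{E:CD} gives
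\[
\mm(A)\,(\ee_t)_\sharp\nu_k\le C_t\,\mm,\qquad
C_t:=\sigma^{(1-t)}_{-|K|,N}\big(\diam(A\cup S)+1\big)^{-N}.
\]
By the Arzel\`a-Ascoli theorem the $\nu_k$ are supported in a common compact set. A subsequence therefore converges to some $\nu_\infty\in\Opt(\mu_0,\mu_1)$, which obeys the same bound. By Lemma \ref{L:affine} we can take $\nu:=\mm(A)\,\nu_\infty$.
\end{proof}

Let $\mathcal S$ be the family of closed balls with rational radius and center in a fixed countable dense set. Let $G$ be the Borel set obtained by removing from $X$ all the sets
\begin{equation}\label{E:bad}
A(\delta,S)\cap A(\delta,S'),\qquad\delta\in\Q\setminus\{0\},\quad S,S'\in\mathcal S,\quad S\cap S'=\emptyset .
\end{equation}

\begin{proposition}\label{P:rays}
We have $\mm(G)=1$. For $x\in G$, the function $u$ maps $R(x)$ isometrically onto a closed interval $I_x$, and $R(y)=R(x)$ for all $y\in G\cap R(x)$.
\end{proposition}

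\begin{proof}
{\bf Step 1.} Suppose that a set $A$ of the form \eqref{E:bad} has positive measure. Let $\nu,\nu'$ be given by Lemma \ref{L:transl} for the targets $S,S'$, and let $C_t$ be the larger of the two constants. Both $(\ee_t)_\sharp\nu$ and $(\ee_t)_\sharp\nu'$ are concentrated within distance $t|\delta|$ of $A$. If they are mutually singular, then
\[
2\,\mm(A)\le C_t\,\mm\big(\{\sfd(\cdot,A)\le t|\delta|\}\big).
\]
The right-hand side tends to $\mm(A)$ as $t\downarrow0$. Hence for some $t\in(0,1)$ the two measures have a non-zero common part. Gluing along it, we obtain random geodesics $\gamma,\gamma'$, with laws absolutely continuous with respect to $\nu,\nu'$, such that $\gamma_t=\gamma'_t$ almost surely.

Let $\gamma''$ follow $\gamma$ on $[0,t]$ and $\gamma'$ on $[t,1]$. This curve is $|\delta|$-Lipschitz and $u(\gamma''_1)-u(\gamma''_0)=\delta$, so it is a geodesic. Choose $b\in(t,1)$ with $2(1-b)|\delta|<\sfd(S,S')$, so that $\gamma_b\ne\gamma''_b$. Restrict $\gamma$ and $\gamma''$ to $[0,b]$, reparametrize them on $[0,1]$, and average their two laws. The resulting plan has endpoints in $\Gamma_{b\delta}$, so it is optimal by Lemma \ref{L:affine}. Both its marginals are absolutely continuous, because $b<1$. Any set on which it is concentrated contains both restrictions almost surely, and these are distinct geodesics that agree on $[0,t/b]$. This contradicts the essentially non-branching assumption. Thus $\mm(G)=1$.

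\medskip
{\bf Step 2.} Let $x\in G$. For each rational $\delta$ there is at most one $y$ with $(x,y)\in\Gamma_\delta$. Take $y,z\in R(x)$. If $u(y)-u(x)$ and $u(z)-u(x)$ have the same sign, then unit speed geodesics from $x$ to $y$ and to $z$ agree at all common rational times, so one extends the other. Otherwise
\[
\sfd(y,z)\le\sfd(y,x)+\sfd(x,z)=|u(y)-u(z)|.
\]
In both cases $z\in R(y)$. Thus $u$ is an isometry on the closed connected set $R(x)$, and $R(x)\subset R(y)$. If also $y\in G$, the reverse inclusion follows by symmetry.
\end{proof}

For $x\in G$, let $g_x:I_x\to R(x)$ be the inverse of $u$. The map $(x,s)\mapsto g_x(s)$ and its domain are Borel. Indeed, the preimage of $S\in\mathcal S$ is the intersection of $G\times\R$ with the closed set $\{(x,s):s\in u(S\cap R(x))\}$. The transport set
\[
\T:=\{x\in G:\ I_x\text{ is not a single point}\}
\]
is then Borel as well.

\subsection{The averaged length measure}
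For $x\in G$ with $u(x)+r\in I_x$, let $T_r(x):=g_x(u(x)+r)$ be the translate of $x$ by $r$. For Borel $E\subset X$ define
\begin{equation}\label{E:n}
\nn(E):=\int_G\Leb\big(g_x^{-1}(E)\big)\,\mm(dx)=\int_\R\mm\big(T_r^{-1}(E)\big)\,dr .
\end{equation}
The two integrals agree by Fubini's theorem. The first shows that $\nn(E)\le\diam E$, so $\nn$ is finite on bounded sets.

\begin{proposition}\label{P:equiv}
The measures $\nn$ and $\mm\llcorner_\T$ have the same null sets.
\end{proposition}

\begin{proof}
We claim that, for every $r\neq0$,
\begin{equation}\label{E:null}
\mm(E)=0\quad\Longrightarrow\quad
\mm\big(\{x\in G:\ u(x)+r\in\Int I_x,\ T_r(x)\in E\}\big)=0 .
\end{equation}
Each $x\in G$ with $u(x)+r\in\Int I_x$ lies in one of the countably many sets $A=A(\delta,S)$ with $S\in\mathcal S$, $\delta\in\Q\setminus\{0\}$ and $t:=r/\delta\in(0,1)$. If $\mm(A)>0$, take $\nu$ from Lemma \ref{L:transl}. For $\nu$-a.e.\ $\gamma$ we have $\gamma_0\in G$, hence $\gamma_t=T_r(\gamma_0)$. So $(T_r)_\sharp(\mm\llcorner_A)\le C_t\mm$, which proves \eqref{E:null}.

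For each $x$, at most two values of $r$ put $u(x)+r$ on the boundary of $I_x$. Integrating \eqref{E:null} in $r$ therefore gives $\nn\ll\mm$. In particular $\nn$ is concentrated on $G$. It is then concentrated on $\T$, since $G\cap R(x)\subset\T$ for $x\in\T$.

Conversely, let $E\subset\T$ with $\nn(E)=0$. By \eqref{E:n} there is a countable dense set of $r\ne0$ for which $E_r:=T_r^{-1}(E)\cup(X\setminus G)$ is $\mm$-null. If $y\in E$ and $u(y)-r\in\Int I_y$, then $T_{-r}(y)\in E_r$. By \eqref{E:null}, these points $y$ form an $\mm$-null set. Every $y\in E$ is such a point for one of our values of $r$, so $\mm(E)=0$.
\end{proof}

By the Radon-Nikodym theorem, $\mm\llcorner_\T=h\,\nn$ for a Borel function $h:X\to(0,\infty)$. Put $h_x:=h\circ g_x$ and
\[
\mm_x:=(g_x)_\sharp\big(h_x\Leb\llcorner_{I_x}\big)\quad\text{if }x\in\T,
\qquad
\mm_x:=\delta_x\quad\text{if }x\in G\setminus\T .
\]
Then \eqref{E:dec} holds by the definition of $\nn$. In particular, for a.e.\ $x$ the measure $\mm_x$ is concentrated on $G\cap R(x)$.

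Call a function $\psi$ on $G$ \emph{invariant} if $\psi(x)$ depends only on $R(x)$. For $\psi$ bounded, Borel and invariant, and $\f\in L^1(\mm)$, formula \eqref{E:dec} and Proposition \ref{P:rays} give
\begin{equation}\label{E:cond}
\int\psi\,\f\,d\mm=\int\psi(x)\Big(\int\f\,d\mm_x\Big)\mm(dx).
\end{equation}
The measure $\mm_x$ itself depends only on $R(x)$. So we may take $\f=1$ and $\psi(x)=\sign(\mm_x(X)-1)$, which shows that $\mm_x$ is a probability measure for a.e.\ $x$.

\subsection{Curvature along the rays}

\begin{proposition}\label{P:curv}
For $\mm$-a.e.\ $x\in\T$, the measure $\mm_x$ is a needle.
\end{proposition}

\begin{proof}
{\bf Step 1.} Fix $L(s)=\beta s+c$ with $\beta>0$. The function $L_t(s):=(1-t)s+tL(s)$ has slope $\beta_t:=1-t+t\beta$. Let $E$ be a bounded Borel subset of $\{x\in\T:L(u(x))\in I_x\}$ with $\nn(E)>0$, and for $t\in[0,1]$ define
\[
\Phi_t(x):=g_x\big(L_t(u(x))\big)\quad(x\in E),\qquad
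\mu_t:=\frac{(\Phi_t)_\sharp(\nn\llcorner_E)}{\nn(E)} .
\]
The set $E_t:=\Phi_t(E)\cap G=\{z\in G:g_z(L_t^{-1}(u(z)))\in E\}$ is a Borel subset of $\T$. Whenever $g_x(s)\in E$ we have $\Phi_t(g_x(s))=g_x(L_t(s))$. Since $\nn$ is concentrated on $G$, the change of variable $s\mapsto L_t(s)$ in the first integral of \eqref{E:n} gives $(\Phi_t)_\sharp(\nn\llcorner_E)=\beta_t^{-1}\nn\llcorner_{E_t}$. In other words,
\[
\mu_t=\rho_t\,\mm,\qquad\rho_t=\frac{\chi_{E_t}}{\nn(E)\,\beta_t\,h}.
\]

Let $\nu\in\Opt(\mu_0,\mu_1)$ satisfy \eqref{E:CD}. The graph of $\Phi_1$ lies in $\Gamma_L$, so by Lemma \ref{L:affine} we have $(\gamma_0,\gamma_1)\in\Gamma_L$ for $\nu$-a.e.\ $\gamma$. Hence $\gamma_t=\Phi_t(\gamma_0)$ and $(\ee_t)_\sharp\nu=\mu_t$. Inequality \eqref{E:CD} at $t=1/2$ now reads
\begin{equation}\label{E:three}
\Big(\frac{1+\beta}2\,h_x\Big(\frac{s_0+s_1}2\Big)\Big)^{\frac1N}
\ge\sigma^{(1/2)}_{K,N}(|s_1-s_0|)\Big(h_x(s_0)^{\frac1N}+\big(\beta\,h_x(s_1)\big)^{\frac1N}\Big)
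\end{equation}
for $\nn$-a.e.\ $x\in E$, where $s_0=u(x)$ and $s_1=L(s_0)$.

The set $E$ is arbitrary and $h_x$ depends only on $R(x)$. By \eqref{E:n}, then, \eqref{E:three} holds for $\mm\otimes\Leb$-a.e.\ $(x,s_0)$ such that $s_0$ and $s_1=\beta s_0+c$ lie in $I_x$. Apply Fubini's theorem in $c$, for each rational $\beta$. We find that, for $\mm$-a.e.\ $x\in\T$ and a.e.\ $(s_0,s_1)\in I_x\times I_x$, inequality \eqref{E:three} holds for all rational $\beta>0$, and hence for all $\beta>0$.

\medskip
{\bf Step 2.} Fix such an $x$ with $\mm_x(X)=1$, and put $w:=h_x^{1/(N-1)}$. Choose $\beta=w(s_1)/w(s_0)$ in \eqref{E:three} and multiply by $w(s_0)^{1/N}$. This gives
\[
\Big(\frac{w(s_0)+w(s_1)}2\Big)^{\frac1N}w\Big(\frac{s_0+s_1}2\Big)^{\frac{N-1}N}
\ge\sigma^{(1/2)}_{K,N}(|s_1-s_0|)\,\big(w(s_0)+w(s_1)\big).
\]
Equivalently, for a.e.\ $(s,r)$ with $s\pm r\in I_x$,
\begin{equation}\label{E:mid}
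w(s-r)+w(s+r)\le2a(r)\,w(s),\qquad
a(r):=\big(2\sigma^{(1/2)}_{K,N}(2|r|)\big)^{-\frac N{N-1}} .
\end{equation}
For small $r$ we have $a(r)=\cos(r\sqrt{K/N})^{N/(N-1)}$, with the usual hyperbolic reading if $K<0$. Therefore
\[
2a(r)=2-\frac K{N-1}\,r^2+O(r^4).
\]

\medskip
{\bf Step 3.} Let $J\subset\Int I_x$ be a compact interval. By \eqref{E:mid}, $h_x(s')\le3^{N-1}h_x(s)$ for a.e.\ $(s',s)$ with $s'\in J$ and $|s-s'|$ below a fixed positive number. Averaging in $s$ shows that $h_x$ is essentially bounded on $J$. Thus $w$ is locally essentially bounded in $\Int I_x$.

Inequality \eqref{E:mid} is linear and invariant under translations. So, for small $\ve$, the standard mollification $w_\ve>0$ satisfies it for all $s\in J$ and all small $r$. Subtracting $2w_\ve(s)$, dividing by $r^2$ and letting $r\to0$, we get
\[
w_\ve''+\frac K{N-1}\,w_\ve\le0\qquad\text{on }J .
\]
After normalization, $w_\ve^{N-1}\Leb\llcorner_J$ therefore belongs to $\F_{K,N,\infty}$. By bounded convergence, $w_\ve^{N-1}\to h_x$ in $L^1(J)$. We conclude by letting $J$ exhaust $\Int I_x$.
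\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
Take $\pi$ and $u$ from Kantorovich duality for $f^-\mm$ and $f^+\mm$, and build the measures $\mm_x$ from this $u$. It remains to show that the invariant function $\bar f(x):=\int f\,d\mm_x$, set to $0$ where $f\notin L^1(\mm_x)$, vanishes a.e. For $\pi$-a.e.\ $(x,y)$ we have $x,y\in G$ and $y\in R(x)$, hence $R(x)=R(y)$. With $\psi:=\sign\bar f$, identity \eqref{E:cond} gives
\[
\int|\bar f|\,d\mm=\int\psi f\,d\mm=\int\big(\psi(y)-\psi(x)\big)\,\pi(dx\,dy)=0 .\qedhere
\]
\end{proof}

\section{Sharp Brunn-Minkowski inequality}\label{S:BM}

The one-dimensional inequality is classical. We include the proof by quantiles, in the manner of Henstock-Macbeath \cite{HM}.

\begin{lemma}\label{L:BM1}
Let $\eta$ be a limit in total variation of measures of $\F_{K,N,\infty}$. Let $B_0,B_1\subset\R$ be compact sets of positive $\eta$-measure, and let $\theta\geq0$ satisfy $K|s_1-s_0|^2\ge K\theta^2$ for all $s_i\in B_i$. Then for $t\in(0,1)$ the set $B_t:=(1-t)B_0+tB_1$ satisfies
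\[
\eta(B_t)^{1/N}\ge\tau^{(1-t)}_{K,N}(\theta)\,\eta(B_0)^{1/N}+\tau^{(t)}_{K,N}(\theta)\,\eta(B_1)^{1/N}.
\]
\end{lemma}

\begin{proof}
The inequality passes to the limit, so we may assume $\eta=w^{N-1}\Leb\in\F_{K,N,\infty}$. For $i=0,1$, let $s_i:(0,1)\to B_i$ be the quantile function of $\eta\llcorner_{B_i}/\eta(B_i)$. Differentiating $\eta(B_i\cap(-\infty,s_i(z)])=z\,\eta(B_i)$ gives $s_i'\,w(s_i)^{N-1}=\eta(B_i)$ a.e. The function $s_t:=(1-t)s_0+ts_1$ is increasing with values in $B_t$, so
\[
\eta(B_t)\ge\int_0^1s_t'\,w(s_t)^{N-1}\,dz .
\]
By \eqref{E:ode}, the Sturm comparison theorem and the monotonicity of $\sigma$,
\[
w(s_t)\ge\sigma^{(1-t)}_{K,N-1}(\theta)\,w(s_0)+\sigma^{(t)}_{K,N-1}(\theta)\,w(s_1).
\]
Since $s_t'=(1-t)s_0'+ts_1'$, H\"older's inequality yields, a.e.\ on $(0,1)$,
\[
\big(s_t'\,w(s_t)^{N-1}\big)^{1/N}\ge\tau^{(1-t)}_{K,N}(\theta)\,\eta(B_0)^{1/N}+\tau^{(t)}_{K,N}(\theta)\,\eta(B_1)^{1/N}.\qedhere
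\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BM}]
{\bf Step 1.} Assume that $A_0,A_1$ are compact and have positive measure, and call $M$ the right-hand side of \eqref{E:BM}. Apply Theorem \ref{T:loc} to $\chi_{A_0}/\mm(A_0)-\chi_{A_1}/\mm(A_1)$. For a.e.\ $x$,
\[
b(x):=\frac{\mm_x(A_0)}{\mm(A_0)}=\frac{\mm_x(A_1)}{\mm(A_1)},
\]
and $\int b\,d\mm=1$. By \eqref{E:dec} it suffices to show that $\mm_x(A_t)\ge b(x)M^N$ when $b(x)>0$; that is, \eqref{E:BM} holds with $\mm_x$ in place of $\mm$.

If $\mm_x=g_\sharp\eta$ is a needle, this follows from Lemma \ref{L:BM1} with $B_i=g^{-1}(A_i)$, because $g(B_t)\subset A_t$. If $\mm_x=\delta_x$, then $x\in A_0\cap A_1\subset A_t$. In this case $K\theta^2\le0$, so $\tau^{(1-t)}_{K,N}(\theta)+\tau^{(t)}_{K,N}(\theta)\le1$, as required.

\medskip
{\bf Step 2.} For arbitrary non-empty compact sets, apply Step 1 to their closed $\ve$-neighborhoods. As $\ve\downarrow0$, the corresponding sets of intermediate points decrease to $A_t$ by properness, and the corresponding extremal distances converge to $\theta$. So \eqref{E:BM} passes to the limit. Finally, approximate Borel sets from inside by non-empty compact sets; this can only shrink $A_t$ and increase $K\theta^2$.
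\end{proof}

\section{Sharp functional inequalities}\label{S:func}

Here $D=\diam X<\infty$, so Theorem \ref{T:loc} applies to every bounded Borel function of zero mean. For a needle $g_\sharp\eta$, the approximating measures belong to $\F_{K,N,D}$. If $f$ is Lipschitz on $X$, then $v:=f\circ g$ is bounded and Lipschitz, and
\begin{equation}\label{E:slope}
|v'|\le|\nabla f|\circ g\qquad\text{a.e.}
\end{equation}

\subsection{$p$-Spectral gap}

\begin{proof}[Proof of Theorem \ref{T:gap}]
Apply Theorem \ref{T:loc} to $f|f|^{p-2}$. By \eqref{E:dec} it suffices to prove that, for a.e.\ $x$,
\begin{equation}\label{E:gapx}
\lambda^{1,p}_{K,N,D}\int|f|^p\,d\mm_x\le\int|\nabla f|^p\,d\mm_x .
\end{equation}
If $\mm_x=\delta_x$, then $f(x)=0$ and there is nothing to prove.

Let $\mm_x=g_\sharp\eta$ be a needle and $v=f\circ g$. For any probability measure $\mu$ on the domain of $g$, the convex function $c\mapsto\int|v-c|^p\,d\mu$ is minimal exactly where $\int(v-c)|v-c|^{p-2}\,d\mu=0$. So the measures $\mu\in\F_{K,N,D}$ approximating $\eta$ satisfy
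\[
\lambda^{1,p}_{K,N,D}\min_{|c|\le\|v\|_\infty}\int|v-c|^p\,d\mu\le\int|v'|^p\,d\mu .
\]
Both sides are continuous in total variation, so the same holds for $\eta$. For $\eta$ the minimum is attained at $c=0$, because $\int f|f|^{p-2}\,d\mm_x=0$. Now \eqref{E:slope} gives \eqref{E:gapx}.
\end{proof}

\subsection{Log-Sobolev and Sobolev inequalities}

\begin{proof}[Proof of Theorem \ref{T:Sob}]
{\bf Step 1.} Every needle $g_\sharp\eta$ satisfies both inequalities with the stated constants. By \eqref{E:slope} it is enough to check this for $\eta$. For \eqref{E:Sob}, all the terms are continuous in total variation. For \eqref{E:LS}, let $v\ge0$ be Lipschitz with $\int v\,d\eta=1$. Apply the inequality for each approximating measure $\mu$ to $(v+\ve)/\int(v+\ve)\,d\mu$, let $\mu\to\eta$, and then let $\ve\downarrow0$. The last limit uses that $v'=0$ a.e.\ on $\{v=0\}$.

Dirac masses satisfy both inequalities as well, since the left-hand sides vanish.

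\medskip
{\bf Step 2.} For \eqref{E:LS}, apply Theorem \ref{T:loc} to $f-1$. Then $\int f\,d\mm_x=1$ for a.e.\ $x$, and we integrate the inequality for $\mm_x$ using \eqref{E:dec}.

For \eqref{E:Sob}, apply Theorem \ref{T:loc} to $|f|^p-\int|f|^p\,d\mm$. Then $(\int|f|^p\,d\mm_x)^{q/p}=(\int|f|^p\,d\mm)^{q/p}$ for a.e.\ $x$. The other two terms of \eqref{E:Sob} are linear in the measure, so we integrate again.
\end{proof}

\begin{remark}[The local condition and the case $N=1$]\label{R:loc}
The condition $\CD_{loc}(K,N)$ requires that each point have a neighborhood such that \eqref{E:CD}, with $\tau$ in place of $\sigma$, holds for marginals supported there. For proper, geodesic, essentially non-branching spaces it is equivalent to $\CD^*(K,N)$ if $N>1$, or if $N=1$ and $K=0$; see \cite{BS,CM3}. This equivalence, which is also the one used in \cite{CM2}, gives the local versions of the theorems for $N>1$.

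For $N=1$, the class $\F_{K,1,D}$ consists of uniform measures on intervals, and $\tau^{(t)}_{K,1}(\theta)$ equals $t$ if $K\theta^2\le0$ and $\infty$ otherwise. If $K>0$, the space is a point. If $K\le0$, then $\CD_{loc}(K,1)$ is $\CD_{loc}(0,1)$, so $\CD^*(0,1)$ holds. Section \ref{S:loc} applies unchanged up to the end of Step 1 of Proposition \ref{P:curv}. Letting $\beta\downarrow0$ in \eqref{E:three} gives $h_x(s)\ge h_x(s')$ for a.e.\ pair of nearby interior points. By symmetry $h_x$ is a.e.\ constant, which proves Theorem \ref{T:loc}. For a constant density, Lemma \ref{L:BM1} follows directly from $s_t'=(1-t)s_0'+ts_1'$, and the remaining proofs are the same.
\end{remark}

\end{document}
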